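# Uniform Borel summability of matrix and tensor models of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lionni and Rivasseau conjectured that matrix and tensor models with positive interactions are Borel–Le Roy summable uniformly in the size $N$. We prove this for every multi-matrix model with a non-negative homogeneous single-trace interaction. For tensors of any rank and degree, at the canonical scaling, we prove it on the whole interior of the cone of non-negative interactions. On the boundary of that cone the conjecture is false: we construct a positive melonic interaction whose free energy does not converge to the melonic solution at any positive coupling. The positive results also give the full $1/N$ expansion at complex coupling.

## 1. Results

### 1.1 The models

Fix $k\ge2$ and put $m=k-1$. The field $x$ ranges over a Euclidean space $\mathbb R^n$, and $\mathbb E$ refers to the Gaussian probability measure $\gamma\propto e^{-I|x|^2}dx$. The coefficients of the interaction $V$ do not depend on $N$.

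**Matrices.** Here $x=X=(X_1,\dots,X_d)$ is a tuple of Hermitian $N\times N$ matrices, $|X|^2=\sum\operatorname{Tr}X_i^2$ and $I=N$. The interaction is $V=\operatorname{Tr}P(X)$, with $P$ a noncommutative polynomial of degree at most $2k$. Put $\|X\|=\max_i\|X_i\|_{\rm op}$. Complex matrices are included by writing $M=X_1+iX_2$.

**Tensors.** Here $x=T\in(\mathbb C^N)^{\otimes D}$ with $D\ge3$, and $I=N^{D-1}$. The interaction is a linear combination of *bubbles* with $2k$ vertices. A bubble is a connected, bipartite, $D$-regular graph, properly edge-coloured with $D$ colours. We identify it with its trace invariant in $T,\bar T$, as in [1]. It is *melonic* if it arises from the two-vertex bubble by repeatedly inserting into an edge two vertices joined by $D-1$ edges.

For a nonempty proper subset $S$ of the indices, let $T_S$ be the flattening of $T$ with row indices $S$, and let $\rho_S=T_ST_S^*$. Let $\|T\|_p$ be the largest Schatten $p$-norm of these flattenings. Then $\|T\|_2=|T|$, and we write $\|T\|=\|T\|_\infty$.

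Call $V$ *stable* if $V(x)\ge0$ for all $x$ and $N$. Define
$$Z_N(\lambda)=\mathbb E\,e^{-\lambda IV},\qquad F_N=\frac{\log Z_N}{NI}\sim\sum_{j\ge1}a_j(N)\lambda^j .$$
If $V$ is stable and homogeneous of degree $2k$, then $Z_N$ continues to $|\arg\lambda|<(k+1)\pi/2$ on the Riemann surface of the logarithm:
$$Z_N(\lambda)=(I/\pi)^{n/2}\int_{\omega\mathbb R^n}e^{-I(z\cdot z+\lambda V(z))}dz,\qquad |\arg\omega|<\tfrac\pi4,\quad|\arg\lambda+2k\arg\omega|<\tfrac\pi2. \tag{1}$$
Here $z\cdot z$ and $V(z)$ are the polynomial extensions to $\mathbb C^n$.

Let $\Sigma(\Theta,r)=\{0<|\lambda|\le r,\ |\arg\lambda|\le\Theta\}$. Say that **$(\mathrm U_\Theta)$ holds** if there are $\lambda_0,C>0$, independent of $N$, such that $Z_N\neq0$ on $\Sigma(\Theta,\lambda_0)$ and, on that sector,
$$\Big|F_N(\lambda)-\sum_{j<q}a_j(N)\lambda^j\Big|\le C^{q+1}(1+q/I)^{mq}|\lambda|^q\qquad(q\ge0,\ N\ge1). \tag{2}$$
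If $\Theta\ge m\pi/2$, this gives *uniform Borel–Le Roy summability of order $m$*. That means analyticity in a domain $\operatorname{Re}\lambda^{-1/m}>C$ with remainder bounds $C^{q+1}\Gamma(mq+1)|\lambda|^q$, where $C$ is independent of $N$ [1, 16].

### 1.2 Previous results

Lionni and Rivasseau [1] obtained summability in a domain that shrinks as a power of $N$. They treated $\operatorname{Tr}(MM^*)^k$ and *positive* bubbles, which an edge cut splits into two connected mirror-image halves. They conjectured uniform summability at the optimal perturbative scaling. To my knowledge, the best results uniform in $N$ are the following.

- Uniform summability is known for quartic matrix models [2, 3] and quartic tensor models [4, 5].
- For one matrix with a monomial interaction of any even degree, Krajewski, Rivasseau and Sazonov [6] proved uniform analyticity for $|\arg\lambda|<\pi-\varepsilon$.
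- For general multi-matrix models, the $1/N$ expansion is known at small *real* coupling, given a cutoff or an extra hypothesis such as convexity or trapping. This is due to Guionnet and Maurel-Segala [7] and Parraud and Schnelli [8].

For tensors beyond quartic order, the recent paper [9] records that no uniform result is available.

### 1.3 New results

**Theorem 1 (matrices).** Let $V=\operatorname{Tr}P$ be stable.

(a) If $P$ is homogeneous of degree $2k$, then $(\mathrm U_\Theta)$ holds for every $\Theta<(k+1)\pi/2$. In particular, $F_N$ is uniformly Borel–Le Roy summable.

(b) For arbitrary $P$, $(\mathrm U_{\pi/2})$ holds.

Stability is necessary in (a), since otherwise the integral diverges for large $N$. After adding a constant to $P$, part (b) covers every potential with $\operatorname{Tr}P\ge-CN$.

For a tensor interaction, let $b$ be the sum of the coefficients of its melonic bubbles. The *melonic solution* is
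$$f_b(\lambda)=\log s+(k-1)b\lambda s^k,\qquad s+kb\lambda s^k=1,\quad s(0)=1 .$$
Call $V$ *strictly stable* if $V\ge c\sum_S\operatorname{Tr}\rho_S^k$ for some $c>0$ and all $N$. Lemma 5 shows that these interactions form exactly the interior of the stable cone.

**Theorem 2 (tensors).**

(a) Suppose $V$ is strictly stable, or is a non-negative combination of the $\operatorname{Tr}\rho_S^k$. Then $(\mathrm U_\Theta)$ holds for every $\Theta<(k+1)\pi/2$. In particular, $F_N$ is uniformly Borel–Le Roy summable.

(b) Suppose $V$ is stable and $V(T)\ge bN^{1-k}|T|^{2k}$. Then $(\mathrm U_\Theta)$ holds for every $\Theta<\pi/2$.

In both cases $F_N=f_b+O(1/N)$ on the sector.

Part (b) covers every non-negative non-melonic bubble, for which $b=0$. By Jensen's inequality it also covers the bubbles $\langle T,(\rho_1^{n_1}\otimes\cdots\otimes\rho_D^{n_D})T\rangle$. These two classes contain the three explicit tensor examples of [1].

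**Theorem 3 (positivity is not enough).** There is a positive melonic bubble with $D=3$ and $k=14$ such that
$$\liminf_{N\to\infty}F_N(\lambda)>f_1(\lambda)\qquad\text{for every }\lambda>0 .$$
Its free energy is not uniformly Borel–Le Roy summable.

For a melonic bubble, our scaling is the optimal one: the $a_j(N)$ converge and $a_1(N)\to-1$. So Theorem 3 disproves the tensor conjecture of [1] as stated.

**Corollary 4 ($1/N$ expansion).** Under the hypotheses of Theorem 1 or 2, write $a_j(N)=\sum_{h\ge0}a_{j,h}N^{-h}$. The series $F^{(h)}(\lambda)=\sum_ja_{j,h}\lambda^j$ converge on a common disc. For some $\lambda_0>0$ and all $p\ge0$, $N\ge1$,
$$\Big|F_N-\sum_{h<p}N^{-h}F^{(h)}\Big|\le C\,p!\,N^{-p}\qquad\text{on }\Sigma(\Theta,\lambda_0).$$

We do not treat enhanced scalings of non-melonic bubbles, and we do not classify the boundary of the stable tensor cone. The sector in Theorem 2(b) is too narrow to give summability.

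**Method.** We prove only an *upper* bound on $|Z_N|$, accurate to a factor $e^{CI}$. An upper bound allows integration contours that are not analytic, so small and large fields can be treated separately. Turán's power sum theorem then converts the upper bound into the absence of zeros.

The change of variables in Section 5 follows ideas of the loop vertex representation [6] and of free transport [11]. The graph ordering in Lemma 5 is in the spirit of Mingo and Speicher [12]. Novak [17] used long truncations of the coupling series to study complex unitary integrals.

## 2. Tools

Constants $C,c>0$ may change from line to line. They depend only on the model and on $\Theta$, and never on $N$. We use five standard facts.

**(S1) Concentration.** If $\gamma(\mathcal G)\ge\frac12$ and $\Delta(x)=\operatorname{dist}(x,\mathcal G)$, then $\gamma(\Delta>t)\le e^{-It^2}$. Also, $\mathbb E\|x\|^p\le C^p(1+p/I)^{p/2}$ for $p\ge1$.

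**(S2) Tree formula [13].** The $q$-th cumulant of $V$ is $(2I)^{1-q}$ times a sum over the $q^{q-2}$ labelled trees. Each term is an average of $\prod_{\text{edges }ij}(\nabla_i\cdot\nabla_j)\,V(x_1)\cdots V(x_q)$ under a probability measure for which every $x_i$ has law $\gamma$.

**(S3) Feynman expansion.** The coefficient $a_j(N)$ is a finite sum over connected Feynman graphs, weighted by $N^{-h}$ with integers $h\ge0$. For matrices, $h$ is twice the genus. For tensors, $h=0$ exactly when the $(D+1)$-coloured Feynman graph is melonic, and $a_j(N)$ tends to the $j$-th Taylor coefficient of $f_b$ [10].

**(S4) Turán's second main theorem [14].** For $z_1,\dots,z_\nu\in\mathbb C$ and an integer $A\ge0$, some integer $j\in[A+1,A+\nu]$ satisfies
$$\Big|\sum_iz_i^j\Big|\ge2\Big(\frac{\nu}{8e(A+\nu)}\Big)^\nu\max_i|z_i|^j .$$
The constant is at least $e^{-4A}$ when $1\le\nu\le A$.

**(S5) Contour deformation.** Let $\Phi$ be entire. Let $u:\mathbb R^n\to\mathbb C^n$ be bounded and locally Lipschitz, with derivative of polynomial growth. Suppose $\Phi(\omega x+tu(x))$ has Gaussian decay, uniformly for $t\in[0,1]$. Then, by Stokes' theorem, $z=\omega x+u(x)$ satisfies
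$$\int_{\omega\mathbb R^n}\Phi\,dz=\int_{\mathbb R^n}\Phi(z(x))\det Dz(x)\,dx .$$

**Lemma 5 (Hölder inequality for tensor networks).** Take a 2-connected loopless multigraph with at least three vertices. Place a tensor $T_v$ at each vertex and contract along the edges, whose dimensions are arbitrary. If $p_v\in[2,\infty]$ and $\sum1/p_v=1$, the result has modulus at most $\prod_v\|T_v\|_{p_v}$.

*Proof.* First let $R$ be a contraction of $T$ and $T'$ along at least one index, with each tensor keeping a free index. We claim that
$$\|R\|_r\le\|T\|_p\|T'\|_q\qquad\text{if }1/r=1/p+1/q\le1/2. \tag{3}$$
Fix a flattening of $R$. It sorts the indices of $T$ into at most three groups: contracted, row and column. Let $[T]$ be the largest operator norm of a flattening of one nonempty group against the rest. Define $[T']$ likewise.

Up to exchanging the tensors, $T$ has a row index and $T'$ has a column index. The flattening of $R$ then factors as $(T\otimes1)(1\otimes T')$, so its operator norm is at most $[T][T']$. Also $|R|\le|T|[T']$ and $|R|\le[T]|T'|$. Its Schatten $r$-norm is therefore at most
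$$|T|^{2/p}[T]^{1-2/p}\;|T'|^{2/q}[T']^{1-2/q}.$$

Decompose $T=\sum T_\alpha$ using the spectral projections of the matrices $\rho_S$ of its groups. These projections act on different factors, so they commute. Let $\sigma^2$ be the largest of the eigenvalues labelling $T_\alpha$. Then $[T_\alpha]\le\sigma$, and $|T_\alpha|^2$ is at most $\sigma^2$ times the multiplicity of that eigenvalue. Hence $|T_\alpha|^{2/p}[T_\alpha]^{1-2/p}\le\|T\|_p$.

Decomposing $T'$ as well gives (3) up to a factor equal to the number of pairs of pieces. Apply this to $T^{\otimes\nu}$ and $T'^{\otimes\nu}$. The norms are raised to the power $\nu$, while the number of pieces is polynomial in $\nu$. Letting $\nu\to\infty$ proves (3).

Now order the vertices $v_1,\dots,v_\ell$ so that $v_1v_\ell$ is an edge and every other vertex has an earlier and a later neighbour. Such an ordering exists by 2-connectivity [15]. Choose $1<i<\ell$ so that the sums of $1/p_v$ before and after $v_i$ are both at most $1/2$. Contract the vertices before $v_i$ one at a time using (3). Do the same, in reverse order, for those after $v_i$. What remains is the trace of a product of three matrices, and the matrix Hölder inequality finishes the proof. ∎

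Bubbles are 2-connected. Indeed, by bipartiteness, the number of edges from a vertex to a component of its complement is a multiple of $D$. Since $|T|^2\le N\|T\|^2$, Lemma 5 gives, for a bubble $B$ with $2j\ge4$ vertices,
$$|B(T_1,\dots,T_{2j})|\le N\prod_v\|T_v\|,\qquad|B(T)|\le\sum_S\operatorname{Tr}\rho_S^j. \tag{4}$$
The second bound identifies the strictly stable interactions with the interior of the stable cone.

For real-valued $V$ we also obtain
$$\|\nabla V(g)\|\le C\|g\|^{2k-1},\qquad|D^2V(g)[u,u]|\le C\|g\|^{2m}|u|^2. \tag{5}$$
For the first bound, pair a flattening of the gradient with two unit vectors. This splits one vertex in two. Join the two parts by an edge of dimension one, which gives a 2-connected graph, and assign them exponent $2$.

**Lemma 6.** For arbitrary coefficients of $V$, $\ |a_q(N)|\le C^q(1+q/I)^{mq}$.

*Proof.* In (S2), each tree produces at most $C^q$ terms. Each term is a single trace, or a single bubble, with at most $2mq+2$ entries taken from $x_1,\dots,x_q$. It is connected because bubbles have no cut vertex. By (4), or its obvious matrix analogue, it is at most $N$ times the product of the norms of its entries. Now use Hölder's inequality, (S1), and $q^{q-2}/q!\le e^q$. ∎

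*Proof of Corollary 4 from (2).* Apply Lemma 6 at $N=j$, with the coefficients of $V$ replaced by their absolute values. This gives $\sum_h|a_{j,h}|j^{-h}\le C^j$, and hence the common disc.

Take $q=N$ in (2). For small $\lambda_0$ the error is at most $Ce^{-N}\le Cp!N^{-p}$. Remove the terms with $j<N$, $h\ge p$, and add those with $j\ge N$, $h<p$. This costs at most $\sum_j(j/N)^p(C\lambda_0)^j\le Cp!N^{-p}$. ∎

## 3. From an upper bound to summability

**Proposition 7.** Let $V$ be stable. Suppose we are given

- constants $K_0,K_*,\epsilon>0$ and $\delta'\in(0,1)$;
- functions $f_N$, holomorphic and uniformly bounded on a fixed disc about $0$, with $f_N(0)=0$;
- closed sets $\mathcal G\subset\{\|x\|\le K_0\}$ with $\gamma(\mathcal G)\ge\frac12$.

Put $\Delta=\operatorname{dist}(\cdot,\mathcal G)$. Suppose that for every $K\ge K_*$ and $\lambda\in\Sigma(\Theta,\epsilon K^{-2m})$,
$$H(\lambda):=e^{-NIf_N(\lambda)}Z_N(\lambda)=\mathbb E\,\varrho_{K,\lambda},\qquad\log|\varrho_{K,\lambda}|\le I\big(1+(1-\delta')\Delta^2\big). \tag{6}$$
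Suppose also that, when $\|x\|<K$, the function $\lambda\mapsto\varrho_{K,\lambda}(x)$ extends holomorphically to the disc $|\lambda|\le\epsilon K^{-2m}$, with the same bound.

Then $(\mathrm U_\Theta)$ holds, and $F_N=f_N+O(1/N)$.

*Proof.* **Step 1: remainders for $H$.** We may assume $K_*\ge2K_0$. Put $H_K=\mathbb E[\varrho_{K,\lambda}1_{\|x\|<K}]$. If $\|x\|\ge K$, then $\Delta\ge K/2$. So (S1) gives $|H_K|\le e^{CI}$ on the disc and $|H-H_K|\le e^{CI-cIK^2}$ on the sector.

Let $\kappa_j=2^jK_*$ and $t_j=\frac12\epsilon\kappa_j^{-2m}$. Put $G_0=H_{\kappa_0}$ and $G_j=H_{\kappa_j}-H_{\kappa_{j-1}}$. Then $|G_j|\le e^{CI}$ for $|\lambda|\le2t_j$, and $|G_j|\le e^{CI-cI\kappa_j^2}$ on the segment $(0,2t_j]$. Apply the two-constants theorem in the slit disc. With new constants,
$$|G_j(\lambda)|\le M_j:=e^{CI-cI\kappa_j^2}\qquad(|\lambda|\le t_j).$$
We may also assume that $|H-H_{\kappa_j}|\le M_{j+1}$ on $\Sigma(\Theta,2t_j)$.

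Let $H^{(q)}$ be the sum over $j$ of the Taylor polynomials of $G_j$ of degree less than $q$. For $\lambda\in\Sigma(\Theta,t_0/2)$, let $J$ be the last index with $|\lambda|\le t_J/2$. Use Cauchy's estimates on the Taylor remainders for $j\le J$, and on the Taylor polynomials for $j>J$. This gives
$$|H-H^{(q)}|\le3\sum_jM_j(2|\lambda|/t_j)^q\le e^{CI}\big(C(1+q/I)^m|\lambda|\big)^q .$$
Thus there are an integer $A\in[I,CI]$ and radii $r_q=c(1+q/I)^{-m}$ such that
$$|H-H^{(q)}|\le e^{A-q-1}(|\lambda|/r_q)^q. \tag{7}$$
So $H^{(q)}$ is a truncation of the asymptotic series of $H$, and the $q$-th coefficient of that series is at most $e^{A-q-1}r_q^{-q}$.

**Step 2: no zeros.** Let $p=H^{(5A)}$ and $r=r_{5A}\ge c$. Then $p(0)=1$, and $|p|\le e^A$ for $|\lambda|\le r$. By Jensen's formula, $p$ has $\nu\le A$ zeros $\zeta_i$ in $|\lambda|\le r/e$.

Put $\tilde p=p/\prod(1-\lambda/\zeta_i)$. On $|\lambda|=r$ each factor has modulus at least $e-1$, so $|\tilde p|\le e^A$ in the disc. Since $\tilde p$ has no zeros in $|\lambda|\le r/e$, Carathéodory's inequality bounds the $j$-th coefficient of $\log\tilde p$ by $2A(e/r)^j$.

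Let $\sum\ell_j\lambda^j$ be the formal series of $\log H$. It agrees with $\log p$ below order $5A$. By Lemma 6, $|\ell_j|\le NIC^j$ for $j\le2A$. Since $NI\le e^{2A}$, comparing coefficients gives
$$\Big|\sum_i\zeta_i^{-j}\Big|\le e^{2A}C^j\qquad(1\le j\le2A).$$
If $\nu\ge1$, then (S4) provides $j>A$ with $\max|\zeta_i|^{-j}\le e^{6A}C^j\le(e^6C)^j$.

Hence there is $\lambda_0\le\frac12\min(r,t_0)$, independent of $N$, such that $p\ne0$ for $|\lambda|\le2\lambda_0$. The Borel–Carathéodory theorem then gives $|\log p|\le2A$ for $|\lambda|\le\lambda_0$.

**Step 3: remainders for $\log H$.** Put $\bar q=\max(q,5A)$ and $\bar r=\min(\lambda_0,r_q)$. By Step 1,
$$|H-p|\le e^{-4A}\ \text{ on }\Sigma(\Theta,\lambda_0),\qquad|H^{(\bar q)}-p|\le e^{-4A}\ \text{ for }|\lambda|\le\bar r .$$
Since $|p|\ge e^{-2A}$, neither function vanishes there, and both logarithms are bounded by $3A$. By (7), the two logarithms differ by at most $(|\lambda|/\bar r)^q$ on $\Sigma(\Theta,\bar r)$.

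Cauchy's estimate for $\log H^{(\bar q)}$ gives $|\ell_j|\le3A\bar r^{-j}$ for $j<q$. Use Schwarz's lemma when $|\lambda|\le\bar r$, and the triangle inequality otherwise. On $\Sigma(\Theta,\lambda_0)$ we obtain
$$\Big|\log H-\sum_{j<q}\ell_j\lambda^j\Big|\le4A(q+1)(|\lambda|/\bar r)^q .$$
Since $F_N=f_N+(NI)^{-1}\log H$, both conclusions follow. ∎

In the next two sections, constants are also independent of $K$ and $\epsilon$. For parts (a) of Theorems 1 and 2 we take
$$\omega=e^{-i\arg\lambda/(2k+2)},\qquad\delta=\cos\tfrac{\Theta}{k+1}>0 .$$
Then $\operatorname{Re}\omega\ge\operatorname{Re}\omega^2\ge\delta$ and $\operatorname{Re}(\lambda\omega^{2k})\ge\delta|\lambda|$. For parts (b) we take $\omega=\delta=1$.

## 4. Tensors: proof of Theorem 2

**Removing the radial part.** Put $b_N=\mathbb EV/N=b+O(1/N)$ and
$$W=V-b_NN-kb_N(|x|^2-N).$$
Let $s+kb_N\lambda s^k=1$, and put $\mu=\lambda s^k$ and $f_N=f_{b_N}$. For small $\lambda$ we may use the contour $\sqrt s\,\omega\mathbb R^n$ in (1). Rescaling by $\sqrt s$, with $n=2NI$, gives
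$$H(\lambda)=(I/\pi)^{n/2}\int_{\omega\mathbb R^n}e^{-I(z\cdot z+\mu W(z))}dz. \tag{8}$$

**The good set.** By unitary invariance, the second Wiener chaos of $V$ is a multiple of $|x|^2-N$. By homogeneity, $\operatorname{Cov}(V,|x|^2)=k\,\mathbb EV/I$ and $\operatorname{Var}|x|^2=N/I$, so the multiple is $kb_N$. Thus $W$ is the sum of the chaoses of $V$ of order at least four.

It follows that $\mathbb EW^2$ is a sum over Feynman graphs in which two bubbles are joined by at least four propagators. None of these is melonic. Indeed, a melonic graph with two bubbles contains exactly one insertion into a propagator, so exactly two propagators join its bubbles. By (S3), $\mathbb EW^2\le C/I$. The chaos decomposition then gives $\mathbb E|\nabla W|^2\le4kI\,\mathbb EW^2\le C$.

For suitable constants, the set
$$\mathcal G=\{y:\ \|y\|\le K_0,\ |W(y)|\le C_0,\ |\nabla W(y)|\le C_0\}$$
therefore has measure at least $\frac12$.

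**The contour.** Let $g=g(x)$ be the nearest point to $x$ in the convex set $\{\|\cdot\|\le K\}$. Put
$$a=x-g,\qquad z=g+\omega a,\qquad\Lambda=|x|^2-|g|^2=2g\cdot a+|a|^2 .$$
The nearest-point property gives
$$|y\cdot a|\le K^{-1}\|y\|\,(g\cdot a)\qquad\text{for all }y. \tag{9}$$
In particular $g\cdot a\ge0$. Almost everywhere, $Dg$ is symmetric with spectrum in $[0,1]$. Hence
$$|\det Dz|\le1,\qquad\operatorname{Re}z\cdot z\ge|x|^2-(1-\delta)\Lambda. \tag{10}$$

Let $y\in\mathcal G$ be nearest to $x$. By (9),
$$\Delta^2\ge|a|^2+2a\cdot(g-y)\ge(1-K_0/K)\Lambda. \tag{11}$$
Also $|g-y|\le\Delta$, because the projection is a contraction fixing $y$. Apply Taylor's formula along the segment from $y$ to $g$, using (5). For all $|\lambda|\le\epsilon K^{-2m}$,
$$|\mu W(g)|\le C\epsilon(1+\Delta^2). \tag{12}$$

**Part (a).** Write $V(g+\omega a)=\sum_{j=0}^{2k}\omega^jV_j$, where $V_j$ has degree $j$ in $a$. By (5) and (9), $|V_1|\le CK^{2m}g\cdot a$. For $2\le j<2k$, Lemma 5 gives $|V_j|\le CK^{2k-j}\|a\|_j^j$.

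For any $\eta>0$, each singular value $\sigma$ of a flattening of $a$ satisfies
$$K^{2k-j}\sigma^j\le\eta\sigma^{2k}+C_\eta K^{2m}\sigma^2 .$$
Strict stability therefore yields
$$\sum_{j=2}^{2k-1}|V_j|\le\tfrac\delta2V(a)+CK^{2m}|a|^2. \tag{13}$$
For $V=\operatorname{Tr}\rho_S^k$, the same inequality follows from the matrix Hölder inequality in the single flattening $S$. It passes to non-negative combinations.

For small $\lambda$ we have $\operatorname{Re}(\mu\omega^{2k})\ge\frac\delta2|\mu|$. So the term $V_{2k}=V(a)$ absorbs the first term on the right of (13). Since also $|z\cdot z-|g|^2|\le\Lambda$,
$$\operatorname{Re}\big[\mu(W(z)-W(g))\big]\ge-C\epsilon\Lambda. \tag{14}$$
Along the homotopy from $\omega x$ to $z$, the vector $g$ is only multiplied by a scalar of modulus at most one. So (13) also gives the decay required in (S5).

By (8), $H=\mathbb E\varrho$ with
$$\varrho=e^{I(|x|^2-z\cdot z-\mu W(z))}\det Dz .$$
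By (10), (11), (12) and (14),
$$I^{-1}\log|\varrho|\le\frac{1-\delta+C\epsilon}{1-K_0/K}\,\Delta^2+C\epsilon(1+\Delta^2).$$
For small $\epsilon$ and large $K_*$, this is (6) with $\delta'=\delta/2$. If $\|x\|<K$, then $\varrho=e^{-I\mu W(x)}$, which is holomorphic on the disc and controlled by (12). Proposition 7 applies.

**Part (b).** Now $z=x$, $\varrho=e^{-I\mu W}$, and $\operatorname{Re}\mu\ge0$ on a small enough sector. The hypothesis and convexity give $V\ge bN+kb(|x|^2-N)$. Hence
$$W\ge-C(1+|x|^2/N)\ge-C(1+\Delta^2).$$
Together with (12), this verifies the hypotheses of Proposition 7. ∎

## 5. Matrices: proof of Theorem 1

### 5.1 Stability localizes

The next lemma is the reason that no strict positivity is needed for matrices.

**Lemma 8.** Let $X,Y$ be Hermitian tuples with $\|Y\|\le K$, where $K\ge1$, and $\operatorname{rank}(X_i-Y_i)\le r$. Then $V(X)\ge V(Y)-CK^{2k}r$.

*Proof.* Put $A=X-Y$. Let $\mathcal H$ be the span of the ranges of $w(Y)A_i$, over all words $w$ of length at most $2k$. Then $\dim\mathcal H\le Cr$.

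Expand $V(Y+A)-V(Y)$. Each term is a trace $\operatorname{Tr}(w_1(Y)A_{i_1}\cdots w_j(Y)A_{i_j})$ with $j\ge1$. It is unchanged when all matrices are compressed to $\mathcal H$. Stability in dimension $\dim\mathcal H$ gives
$$V(X)-V(Y)=V(X_{\mathcal H})-V(Y_{\mathcal H})\ge-V(Y_{\mathcal H})\ge-CK^{2k}r.\qquad∎$$

### 5.2 The good set

For a word $w$, put $\tau(w)=\lim N^{-1}\mathbb E\operatorname{Tr}w$, so that $|\tau(w)|\le2^{|w|}$. Let $\xi_w=\operatorname{Tr}w-N\tau(w)$.

By the genus expansion, $\mathbb E|\xi_w|^2$ is a polynomial in $N^{-2}$ with non-negative coefficients. For $N\ge|w|\ge1$ it is therefore at most its value at $N=|w|$, which is at most $C^{|w|}$ by (S1). For $N<|w|$ and $\|X\|\le K_0$, the bound $|\xi_w|\le C^{|w|}$ is trivial.

By Chebyshev's inequality and a union bound over words, the set
$$\mathcal G=\{y:\ \|y\|\le K_0,\ |\xi_w(y)|\le C_0^{|w|}\text{ for all }w\}$$
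has measure at least $\frac12$ for suitable constants.

### 5.3 A change of variables for small fields

For noncommutative power series put $\|p\|_R=\sum|p_w|R^{|w|}$. For $u=\sum u_{v,w}\,v\otimes w$ put $\|u\|_{R,R'}=\sum|u_{v,w}|R^{|v|}R'^{|w|}$. Both norms are submultiplicative, with the product $(v\otimes w)(v'\otimes w')=vv'\otimes w'w$. For tuples and matrices, we sum the norms of the entries.

**Lemma 9.** For $R\ge4$ and $|\lambda|R^{2m}\le c$, there are a tuple of series $\psi$, a series $L=\sum L_{v,w}\,v\otimes w$ and a scalar $f$ with the following properties. They are holomorphic in $\lambda$, vanish at $\lambda=0$, and do not depend on $N$ or $R$. They satisfy
$$\|\psi\|_R\le C|\lambda|R^{2k-1},\qquad\|L\|_{R/2,R/2}\le C|\lambda|R^{2m}.$$
For Hermitian $Y$ with $\|Y\|\le R/2$ we have $\|D\psi(Y)\|\le\frac14$, and $\Psi=Y+\psi(Y)$ satisfies
$$e^{-N(\Psi\cdot\Psi+\lambda V(\Psi))}\det D\Psi(Y)=e^{-N|Y|^2+N^2f+\mathcal R(Y)},\qquad\mathcal R=\sum L_{v,w}\,\xi_v\xi_w. \tag{15}$$

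*Proof.* Let $\partial_jw=\sum_{w=uX_jv}u\otimes v$ and $J\psi=(\partial_j\psi_i)_{ij}$. Summing a geometric series shows that both $\|J\psi\|_{R,R/2}$ and $\|J\psi\|_{R/2,R}$ are at most $2\|\psi\|_R/R$. On the ball $\|\psi\|_R\le R/8$, define
$$L=\sum_i\big(\log(1+J\psi)\big)_{ii},\qquad\mathcal E(\psi)=(\mathrm{id}\otimes\tau+\tau\otimes\mathrm{id})L-\sum_i\psi_i^2-\lambda P(X+\psi).$$
Write uniquely $\mathcal E(\psi)=\mathcal E_0+2\sum_iX_i\psi_i'$, with $\mathcal E_0$ a scalar. The map $\psi\mapsto\psi'$ has Lipschitz constant at most
$$\frac1{2R}\Big(\frac8R+\frac R4+C|\lambda|R^{2k-1}\Big)\le\frac12 .$$
It sends $0$ to a tuple of norm at most $C|\lambda|R^{2k-1}$. Its iterates from $0$ do not depend on $R$, and they converge to a fixed point with the stated bounds.

The operator $\dot Y\mapsto u\dot Yv$ has trace $\operatorname{Tr}u\operatorname{Tr}v$. Hence $\det D\Psi=\exp\big((\operatorname{Tr}\otimes\operatorname{Tr})L\big)$. Substitute
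$$\operatorname{Tr}\otimes\operatorname{Tr}=\xi\otimes\xi+N(\operatorname{Tr}\otimes\tau+\tau\otimes\operatorname{Tr})-N^2\tau\otimes\tau$$
and use the fixed point equation. This gives (15) with $f=\mathcal E_0-(\tau\otimes\tau)L$. ∎

### 5.4 The global contour

Put $K'=2\sqrt dK$ and $R=8K'$, and let $|\lambda|\le\epsilon K^{-2m}$. Fix a smooth $\phi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[4,\infty)$. Define
$$Q=\sum_{1\le|w|\le2k}K'^{-2|w|}w(X)^*w(X),\qquad\chi=\phi(Q),\qquad Y=\chi X\chi,$$
$$z=\omega X+(1-\omega)Y+\chi\psi(Y)\chi .$$

Let $\Pi$ be the spectral projection of $Q$ on $[0,4]$. Then $\|w(X)\Pi\|\le2K'^{|w|}$ for $|w|\le2k$. In particular $\|Y\|\le R/4$ and $\|\psi(Y)\|\le C\epsilon K$.

The difference $u=z-\omega X$ satisfies $u=\Pi u\Pi$ and $\|u\|\le CK$. In each term of $P(\omega X+tu)-P(\omega X)$, every maximal word in $X$ is adjacent to a factor $\Pi$. Thus
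$$\|P(\omega X+tu)-P(\omega X)\|\le CK^{2k}\qquad(0\le t\le1). \tag{16}$$
Since $\operatorname{Re}\lambda V(\omega X)\ge0$, (S5) applies. Take $f_N=f$ and write $\Psi=\Psi(Y)$. By (15), $H=\mathbb E\varrho$ with
$$\varrho=e^{\mathcal R(Y)}\,\frac{\det Dz(X)}{\det D\Psi(Y)}\,\exp N\Big[|X|^2-|Y|^2-z\cdot z+\Psi\cdot\Psi-\lambda\big(V(z)-V(\Psi)\big)\Big].$$

**Counting large directions.** Let $r$ be the number of eigenvalues of $Q$ above $1$. Let $x_1\ge x_2\ge\cdots$ be the moduli of the eigenvalues of all the $X_i$. Then $\sum_j(x_j-K_0)_+^2\le\Delta^2$.

Truncating the eigenvalues of the $X_i$ at $\pm K$ makes $\|Q\|\le\frac13$. It changes $Q$ by rank at most $C\,\#\{j:x_j>K\}$. Hence, for $K\ge2K_0$,
$$r\le C\Delta^2/K^2. \tag{17}$$
For any matrix $B$, the difference $B-\chi B\chi$ has rank at most $2r$. So do the components of $X-Y$ and $z-\Psi$.

Let $X^\circ$ be the compression of $X$ to the spectral subspace $\{Q\le1\}$. The map $X\mapsto X-X^\circ$, with this subspace held fixed, is an orthogonal projection. Comparing $X$ with its nearest point $y\in\mathcal G$ gives
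$$|X-Y|\le|X-X^\circ|\le\Delta+K_0\sqrt{2dr}\le(1+C/K)\Delta. \tag{18}$$

We now bound the four contributions to $\log|\varrho|$.

**(i) Quadratic terms.** Let $z^0=\omega X+(1-\omega)Y$. In an eigenbasis of $Q$, its entries are those of $X$ multiplied by $t+(1-t)\omega$, where $t=\chi_a\chi_b\in[0,1]$. The square of this factor has real part at least $\delta$, and it equals $1$ on the block $X^\circ$. So
$$\operatorname{Re}z^0\cdot z^0\ge|X|^2-(1-\delta)|X-X^\circ|^2 .$$
The components of $\chi z^0\chi-Y$ have rank at most $2r$ and norm at most $CK$. Those of $\chi\psi\chi-\psi$ have rank at most $2r$ and norm at most $C\epsilon K$. Therefore
$$z\cdot z-\Psi\cdot\Psi=z^0\cdot z^0-|Y|^2+O(\epsilon K^2r).$$
By (17) and (18), the quadratic terms contribute at most $N(1-\delta+C/K+C\epsilon)\Delta^2$.

**(ii) Interaction.** Consider the matrix $P(z)-P(\omega X)-P(\Psi)+P(\omega Y)$. Its norm is at most $CK^{2k}$, by (16). Its rank is at most $Cr$, as one sees by pairing $z$ with $\Psi$ and $X$ with $Y$. Hence
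$$V(z)-V(\Psi)=\omega^{2k}\big(V(X)-V(Y)\big)+O(K^{2k}r).$$
This uses homogeneity in part (a), and $\omega=1$ in part (b). By Lemma 8 and (17), the interaction contributes at most $C\epsilon N\Delta^2$.

**(iii) Jacobian.** We have $D\chi=D\phi(Q)\circ DQ$. In an eigenbasis of $Q$, the map $D\phi(Q)$ multiplies entries by divided differences of $\phi$. It therefore has norm at most $C$ on Hilbert–Schmidt space, and rank at most $2Nr$. By the product rule,
$$M:=D\Psi(Y)^{-1}Dz(X)-1$$
has rank at most $CNr$. Since $\|X\chi\|\le CK$, it has the form $O_1+O_2\circ(K\,DQ)$ with $\|O_1\|,\|O_2\|\le C$.

The map $K\,DQ$ is a fixed linear combination of maps $\dot X\mapsto v(X/K)\dot X_iw(X/K)$ with $|v|+|w|<4k$. In these words, truncate the eigenvalues at $\pm x_j$. This changes the map by rank at most $CN(j-1)$. So all but $CN(j-1)$ singular values of $M$ are at most $C(1+x_j/K)^{4k}$.

Weyl's inequality $|\det(1+M)|\le\det(1+|M|)$ now gives
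$$\log|\det(1+M)|\le CN\sum_{j\le r}(1+x_j^2/K^2)\le CN\Delta^2/K^2 .$$

**(iv) Double traces.** By (18), $|Y-y|\le C\Delta$. For large $K$,
$$|\xi_w(Y)|\le C_0^{|w|}+|w|(R/4)^{|w|-1}\sqrt N\,|Y-y|\le C(R/2)^{|w|}\sqrt N(1+\Delta).$$
Lemma 9 gives $|\mathcal R(Y)|\le C\epsilon N(1+\Delta^2)$ on the whole disc $|\lambda|\le\epsilon K^{-2m}$.

For small $\epsilon$ and large $K_*$, these four bounds add up to (6) with $\delta'=\delta/2$. If $\|X\|<K$, then $\chi=1$ near $X$, so $\varrho=e^{\mathcal R(X)}$. This is holomorphic on the disc and controlled by (iv). Proposition 7 proves Theorem 1. ∎

## 6. The counterexample: proof of Theorem 3

Let $D=3$. For an operator $Y$ acting on one tensor factor other than the $c$-th, put
$$\Phi_c^T(Y)=(YT)_{\{c\}}\,T_{\{c\}}^* .$$
This is the partial trace of $Y|T\rangle\langle T|$ onto factor $c$. Define
$$M_p=\Phi_1^T(\rho_2^p)\quad(p=0,1,2),\qquad\Gamma=\Phi_3^T(M_0M_1M_2),\qquad V=\operatorname{Tr}\Gamma\Gamma^* .$$
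The matrix $\Gamma$ contains seven pairs $T,\bar T$. So $V$ is a bubble with $28$ vertices, obtained from $\operatorname{Tr}\rho_3^2$ by melonic insertions. Cutting the two edges between $\Gamma$ and $\Gamma^*$ shows that it is positive in the sense of [1].

We will add a dilute family of finite blocks to a Gaussian tensor. The blocks lower $\Gamma$ on the bulk of the space, and they are tuned so that $\Gamma$ does not become large on the blocks themselves.

**Step 1: the block.** For a finite tensor $A$, put
$$\tilde M_p=1+\Phi_1^A\big((1+\rho_2(A))^p\big),\qquad\tilde M=\tilde M_0\tilde M_1\tilde M_2,\qquad\beta_p=\operatorname{Tr}\big((1+\rho_2(A))^p-1\big).$$
We claim that for all large $t$ there is a real tensor $A$, of fixed size, such that
$$|A|^2\le Ct,\qquad\Phi_3^A(\tilde M)=0,\qquad\beta:=\operatorname{Tr}(\tilde M-1)+\beta_1+\beta_2\le-ct^6. \tag{19}$$

In $\mathbb R^3$, let $v=(1,1,1)/\sqrt3$ and $w=(5,-4,1)/\sqrt{42}$. Write $P_v$ for the projection onto $v$. For $\theta\in[1,3]$ and $E=\operatorname{diag}(0,1,\theta)$,
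$$\operatorname{Tr}(E^jP_vP_w)=(\theta^j-4)/63\qquad(j=1,2).$$

For a large integer $R$, form a list $(v_\alpha,y_\alpha)_{\alpha\in\mathbb Z/L}$ consisting of

- $R^8$ copies each of $(e_2,1)$ and $(e_3,\theta)$;
- $R^5$ copies of $(v,R^2)$;
- one copy of $(w,R^4)$.

Let $m_p=\sum_\alpha y_\alpha^{p+1}P_{v_\alpha}$. As $R\to\infty$, uniformly in $\theta$,
$$R^{-8}m_0\to E,\qquad R^{-9}m_1\to P_v,\qquad R^{-12}m_2\to P_w .$$
Fix $R$ so that $\operatorname{Tr}(m_0m_1m_2)<0$ on $[1,3]$, while $\operatorname{Tr}(m_0^2m_1m_2)$ has opposite signs at $\theta=1$ and $\theta=3$. Set
$$A=\sum_{\alpha,j\in\mathbb Z/L}\sqrt{ty_\alpha}\;(v_\alpha\otimes e_j)\otimes(e_\alpha\otimes e_j)\otimes e_{\alpha+j}\ \in\ \mathbb C^{3L}\otimes\mathbb C^{L^2}\otimes\mathbb C^L .$$

Direct contraction shows that $\rho_2(A)$ is diagonal with entries $ty_\alpha$. It also gives
$$\tilde M_p=\Big(1+\sum_\alpha ty_\alpha(1+ty_\alpha)^pP_{v_\alpha}\Big)\otimes1,\qquad\Phi_3^A(B\otimes1)=t\operatorname{Tr}(m_0B)\,1$$
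for any $3\times3$ matrix $B$.

As $t\to\infty$, we have $t^{-6}\tilde M\to m_0m_1m_2\otimes1$ uniformly in $\theta$. For large $t$, the intermediate value theorem therefore provides $\theta$ with $\Phi_3^A(\tilde M)=0$. Moreover $\operatorname{Tr}\tilde M\le-ct^6$ and $\beta_p=O(t^2)$. This proves (19).

**Step 2: many blocks.** Fix $A$ and a small $\eta>0$. Let $A_N$ be the direct sum of $\lfloor\eta N\rfloor$ copies of $A$, padded with zeros. Let $T=G+A_N$, with $G$ of law $\gamma$. We claim that
$$\lim_{N\to\infty}N^{-1}\mathbb EV(T)=1+2\eta\beta+O(\eta^2), \tag{20}$$
where the constants may depend on $A$.

For deterministic $Y$ of bounded operator norm, Wick's rule gives
$$\mathbb E\,\Phi_c^T(Y)=(N^{-1}\operatorname{Tr}Y)\,1+\Phi_c^{A_N}(Y)=:\hat\Phi_c(Y),\qquad\mathbb E|\Phi_c^T(Y)-\hat\Phi_c(Y)|^2=O(1).$$
Indeed, each of the $N^2$ entries of the part quadratic in $G$ has variance $O(N^{-2})$. The parts linear in $G$ have total variance $O(|A_N|^2/N)=O(1)$.

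Furthermore, $\Phi_c^T$ has norm at most $\|T\|^2$ for both the operator norm and the Hilbert–Schmidt norm. Each moment of $\|T\|$ is bounded, since $\|A_N\|=\|A\|$.

Define $\hat M_p$ and $\hat\Gamma$ by replacing every $\Phi^T$ with $\hat\Phi$, including the one in $\rho_2=\Phi_2^T(1)$. By induction through the definitions, $|\Gamma-\hat\Gamma|$ is bounded in probability. Since $V/N\le\|T\|^{28}$ is uniformly integrable,
$$N^{-1}\mathbb EV(T)=N^{-1}\operatorname{Tr}\hat\Gamma\hat\Gamma^*+o(1).$$

Up to $O(1/N)$, the matrix $\hat M_p$ equals $\tilde M_p+\eta\beta_p$ on each block and $1+\eta\beta_p$ elsewhere. So the normalized trace of $\hat M=\hat M_0\hat M_1\hat M_2$ tends to $1+\eta\beta+O(\eta^2)$. By (19), $\Phi_3^{A_N}(\hat M)$ has norm $O(\eta)$, and its rank is $O(\eta N)$. This proves (20).

**Step 3: the free energy.** Fix $\lambda>0$, and let $s>0$ solve $s+14\lambda s^{14}=1$. Then $f_1(\lambda)=\log s+1-s-\lambda s^{14}$. The law of $\sqrt s\,(G+A_N)$ has relative entropy
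$$N^3(s-1-\log s)+N^2s|A_N|^2$$
with respect to $\gamma$. The Gibbs variational inequality and (20) give
$$\liminf_{N\to\infty}F_N(\lambda)\ge f_1(\lambda)-\eta\big(s|A|^2+2\lambda s^{14}\beta\big)+O(\eta^2).$$
By (19), the bracket is negative for large $t$. Taking $\eta$ small then proves the strict inequality.

Finally, suppose $F_N$ were uniformly Borel–Le Roy summable. By Montel's theorem, a subsequence would converge to a function with the same remainder bounds. By (S3), its asymptotic series would be the Taylor series of $f_1$. The Nevanlinna–Sokal uniqueness theorem [16] would identify this limit with $f_1$ for small $\lambda>0$. That contradicts the strict inequality. ∎

## References

1. L. Lionni, V. Rivasseau, *Intermediate field representation for positive matrix and tensor interactions*, arXiv:1609.05018.
2. V. Rivasseau, *Constructive matrix theory*, arXiv:0706.1224.
3. R. Gurau, T. Krajewski, *Analyticity results for the cumulants in a random matrix model*, arXiv:1409.1705.
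4. R. Gurau, *The 1/N expansion of tensor models beyond perturbation theory*, arXiv:1304.2666.
5. T. Delepouve, R. Gurau, V. Rivasseau, *Universality and Borel summability of arbitrary quartic tensor models*, arXiv:1403.0170.
6. T. Krajewski, V. Rivasseau, V. Sazonov, *Constructive matrix theory for higher order interaction*, I and II, arXiv:1712.05670 and arXiv:1910.13261.
7. A. Guionnet, E. Maurel-Segala, *Combinatorial aspects of matrix models*, arXiv:math/0503064, and *Matrix models at low temperature*, arXiv:2210.05239; E. Maurel-Segala, *High order expansion of matrix models and enumeration of maps*, arXiv:math/0608192.
8. F. Parraud, K. Schnelli, *The free energy of matrix models*, arXiv:2310.12948.
9. B. Smith, *Radially reducing random tensors for non-melonic cumulants and melonic factorization*, arXiv:2611.39278.
10. V. Bonzom, R. Gurau, V. Rivasseau, *Random tensor models in the large N limit: uncoloring the colored tensor models*, Phys. Rev. D 85 (2012); R. Gurau, *Random Tensors*, Oxford University Press, 2017.
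11. A. Guionnet, D. Shlyakhtenko, *Free monotone transport*, Invent. Math. 197 (2014).
12. J. Mingo, R. Speicher, *Sharp bounds for sums associated to graphs of matrices*, J. Funct. Anal. 262 (2012).
13. D. Brydges, T. Kennedy, *Mayer expansions and the Hamilton–Jacobi equation*, J. Stat. Phys. 48 (1987); A. Abdesselam, V. Rivasseau, *Trees, forests and jungles: a botanical garden for cluster expansions*, Lecture Notes in Physics 446 (1995).
14. H. L. Montgomery, *Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis*, AMS, 1994, Chapter 5.
15. A. Lempel, S. Even, I. Cederbaum, *An algorithm for planarity testing of graphs*, in *Theory of Graphs*, Gordon and Breach, 1967.
16. A. Sokal, *An improvement of Watson's theorem on Borel summability*, J. Math. Phys. 21 (1980).
17. J. Novak, *On the complex asymptotics of the HCIZ and BGW integrals*, arXiv:2006.04304.
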